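\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\N}{\mathbbm{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbbm{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title{Two-Hamiltonian universality with $(1+o(1))d$ switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting parameters shows that one has to switch at least $d$ times between two Hamiltonians on $\C^d$ in order to reach a dense set of unitaries. We prove that this count is asymptotically exact. For generic spectra and a Haar-random change of eigenbasis, the minimal number of switches is $(1+o(1))d$, in probability and in expectation. The previous bound on the expectation was about $327d$. The same asymptotics hold for the discrete Fourier and the Walsh--Hadamard transform. In particular, $(1+o(1))d$ phase masks interleaved with Fourier transforms represent every unitary exactly, where the best known count was $2d+5$. The proof has two parts: $o(d)$ factors approximate every unitary to any fixed accuracy in normalized Hilbert--Schmidt norm, and slightly more than $d$ further factors remove the error.
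\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a quantum system on $\C^d$ can be evolved under either of two Hamiltonians $H_1,H_2$ for freely chosen times. How often does one have to switch between them in order to come arbitrarily close to every unitary?

If the eigenvalues of each Hamiltonian are rationally independent, the answer depends only on the unitary $U$ that relates the two eigenbases. Let $\cT$ be the group of diagonal unitaries and put
\[
 \cT_U:=U\cT U^*,\qquad \cW_n:=(\cT\cup\cT_U)^n,\qquad L(U):=\min\{n\,|\,\cW_n=U(d)\}.
\]
The required number of switches is then $L(U)-1$ \cite[Prop.~1]{GW26}. Every factor after the first adds at most $d-1$ real parameters, so
\begin{equation}\label{eq:lower}
 L(U)\geq d+1 .
\end{equation}
We show that \eqref{eq:lower} is sharp to leading order for typical $U$ and for the Fourier transform.\vspace*{5pt}

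\paragraph{\bf Related work}
Our starting point is the paper of Garbaravi\v{c}ius and Wolf \cite{GW26}. Using adaptively chosen Householder reflections, they prove that a Haar-random $U$ satisfies $\E L(U)\leq Cd-11$ with $C=12+18\pi\Gamma(1/4)^{4/3}\approx327$, and that $L(U)<8.2\,d-5$ for complex Hadamard matrices.

In linear optics the same problem appears as that of interleaving phase masks with a fixed mixer. Numerical experiments suggest that about $d+1$ masks are enough \cite{Say20,ZMM24}. For the Fourier transform in even dimension, L\'opez-Pastor, Lundeen and Marquardt gave a construction with $6d+1$ masks \cite{LLM21}. Girouard and Quesada reduced this to $2d+5$ and left the remaining factor of two as an open problem \cite{GQ25}. \'Alvarez-Vizoso and Barral showed that the parameter count need not be attained exactly: for $d=4$, five masks do not suffice, whereas seven do \cite{AB25}. We know of no earlier family of matrices for which $L(U)/d$ was proved to stay below a constant smaller than $2$.\vspace*{5pt}

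\paragraph{\bf Overview of results}
Our main result, Theorem~\ref{thm:main}, states that
\[
 \E L(U)=(1+o(1))\,d
\]
for Haar-random $U$, and that $L(U)=(1+o(1))d$ for the Fourier transform, in odd as well as even dimensions, and for the Walsh--Hadamard transform.

The proof passes through the approximate covering length
\[
 L^{(r)}(U):=\min\big\{n\,\big|\,\forall W\in U(d)\ \exists V\in\cW_n:\ \|W-V\|_2\leq r\sqrt d\big\},
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. In Section~\ref{sec:exact} we show that $L(U)\leq(1+\varepsilon)d+L^{(r)}(U)$ with an $r>0$ that does not depend on $d$ (Theorem~\ref{thm:reduction}). This holds for typical unitaries and for all large complex Hadamard matrices. We construct a word of length $d$ at which the Jacobian has almost full rank, and then use a concave minimization to push a small error into a subspace of small dimension. There it is removed by the method of \cite{GW26}.

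In Section~\ref{sec:approx} we prove $L^{(r)}(U)=o(d)$ for the three families above (Theorem~\ref{thm:approx}). This is compatible with parameter counting because a long word is sensitive to many digits of each of its phases. The effect resembles Lupanov's logarithmic saving for Boolean circuits \cite{Lup58}, although our proof is by random coding.

The results are asymptotic and non-constructive. Section~\ref{sec:open} lists what they leave open.

\section{Preliminaries}\label{sec:prelim}

Elements of $\cT\cup\cT_U$ are called \emph{letters}. We write $\|\cdot\|$ for the operator norm of a matrix and the Euclidean norm of a vector, $\|\cdot\|_1$ for the trace norm, and $\tau$ for the normalized trace. Matrices carry the inner product $\langle A,B\rangle=\tr A^*B$, and $\Herm(d)$ is the real space of Hermitian matrices. The number of singular values of $A$ that exceed $t$ is denoted by $N_t(A)$. It satisfies
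\[
 N_{s+t}(A+B)\leq N_s(A)+N_t(B),\qquad N_t(A)\leq\|A\|_2^2/t^2 .
\]
A \emph{Gaussian matrix} has independent entries with density $\pi^{-1}e^{-|z|^2}$. Define
\[
 \Theta(U):=\frac1d\sum_{x=1}^d\big(d\,|U_{x1}U_{x2}|\big)^{-3/2}\in[1,\infty].
\]
Complex Hadamard matrices have $\Theta=1$. The first lemma is implicit in \cite{GW26}.

\begin{lemma}\label{lem:lowrank}
If $W\in U(d)$ and $\rank(W-\1)\leq\delta d$, then $W$ is a product of at most $1+70\,\Theta(U)^{2/3}\delta^{1/6}d$ letters. For Haar-random $U$, $\E\Theta(U)$ is bounded independently of $d$.
\end{lemma}
\begin{proof}
The proof of \cite[Thm.~3]{GW26} contains the bound on $\E\Theta$. It also provides a unit vector $u$ whose Householder reflections need at most three letters from $\cT_U$, and whose $j$ smallest entries have Euclidean norm $s_j\geq(j/d)^{5/6}\Theta^{-2/3}$. If $\rank(W-\1)=k$, the rank reduction in the proof of \cite[Thm.~1]{GW26} only passes through the ranks $k,\ldots,1$. It therefore yields a word of length at most
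\[
 1+6\sum_{j=1}^k\Big(2+\frac{\pi}{2s_j}\Big)\leq1+12k+18\pi\Theta^{2/3}d^{5/6}k^{1/6}.\qedhere
\]
\end{proof}

Let $A^+$ be the strictly upper triangular part of a square matrix $A$. We will twice use the classical weak-type bound for triangular truncation (cf.\ \cite{GK70}), and include its short proof.

\begin{lemma}\label{lem:triangular}
$N_t(A^+)\leq40\|A\|_1/t$ for all $t>0$.
\end{lemma}
\begin{proof}
Suppose first that $A\geq0$ and $t=1$. Let $A^0$ be the diagonal of $A$ and $Z:=A^0+2A^+$. Then $\re Z=A$, and $Y:=(\1+Z)^{-1}$ satisfies $\re(\1-Y)=Y^*(A+Z^*Z)Y$. Since $Y$ is triangular with diagonal $(\1+A^0)^{-1}$,
\[
 \|ZY\|_2^2\leq\tr\re(\1-Y)\leq\tr A .
\]
If $\|Zx\|>\|x\|$, then $\|Zx\|>\frac12\|(\1+Z)x\|$. Hence $N_1(Z)\leq N_{1/2}(ZY)\leq4\tr A$, and $N_1(A^+)\leq N_1(Z)+N_1(A^0)\leq5\tr A$. A general $A$ equals $A_1-A_2+iA_3-iA_4$ with $A_j\geq0$ and $\sum_j\tr A_j\leq2\|A\|_1$. Apply the rescaled estimate to each $A_j$ with threshold $t/4$.
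\end{proof}

We use two standard properties of the Haar measure \cite[Sec.~5.3]{Mec19}. With universal constants $c,C>0$, real functions on $(U(d),\|\cdot\|_2)$ satisfy
\begin{equation}\label{eq:concentration}
 \operatorname{Var}f\leq\frac Cd\,\E\|\nabla f\|_2^2,\qquad
 \PP\big(|f-\E f|>t\big)\leq2e^{-cdt^2/\operatorname{Lip}(f)^2}.
\end{equation}
Let $\Xi$ be the $d\times d$ all-ones matrix. We call $U$ \emph{spread} if the matrix $\Gamma:=(|U_{xy}|^2)_{x,y}$ satisfies
\[
 \max_{x,y}\Gamma_{xy}\leq(\log d)^2/d\qquad\text{and}\qquad\|\Gamma-\Xi/d\|\leq d^{-1/5}.
\]
Then $U^*$ is spread as well. Complex Hadamard matrices are spread for $d\geq3$.

\begin{lemma}\label{lem:spread}
A Haar-random $U$ is spread with probability $1-o(1)$.
\end{lemma}
\begin{proof}
The first condition follows from $\PP(\Gamma_{xy}>t)=(1-t)^{d-1}$. For the second, recall that $\E\Gamma_{xy}^n=O(d^{-n})$ for fixed $n$. An off-diagonal entry $f=\sum_k\Gamma_{xk}\Gamma_{yk}$ of $\Gamma\Gamma^T$ has mean $1/(d+1)$ and $\E\|\nabla f\|_2^2=O(d^{-2})$. So $\E(f-1/d)^2=O(d^{-3})$ by \eqref{eq:concentration}. The diagonal entries have second moment $O(d^{-2})$. Therefore
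\[
 \E\|\Gamma-\Xi/d\|^4\leq\E\|\Gamma\Gamma^T-\Xi/d\|_2^2=O(1/d),
\]
and Markov's inequality finishes the proof.
\end{proof}

\section{From approximate to exact representations}\label{sec:exact}

Given $B_1,\ldots,B_n\in U(d)$, let $p_\alpha$, for $\alpha=(j,x)$, be the projection onto the $x$-th column of $B_j$. We call
\[
 J:\R^{nd}\to\Herm(d),\qquad Ja:=\sum_\alpha a_\alpha p_\alpha,
\]
the \emph{Jacobian} of $B_1,\ldots,B_n$. Up to a factor $i$, it is the differential of the multiplication map $\cT_{B_1}\times\cdots\times\cT_{B_n}\to U(d)$ at the identity.

The following lemma takes the place of the inverse function theorem. It tolerates a fraction of small singular values and its radius does not depend on $d$. The price is an error of low rank. The dimension count in its proof is modeled on the rank bounds of Barvinok and Pataki for semidefinite programs \cite{Bar95,Pat98}.

\begin{lemma}\label{lem:local}
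For $\eta,\sigma\in(0,1)$ there is an $r>0$ such that the following holds for all $d$. Suppose that at most $\eta d^2$ singular values of the Jacobian $J_0$ of $B_1,\ldots,B_d$ are $\leq\sigma$. Then for every $W\in U(d)$ with $\|W-\1\|_2\leq r\sqrt d$ there is a $G\in\cT_{B_1}\cdots\cT_{B_d}$ with
\[
 \rank(GW^*-\1)\leq4\sqrt\eta\,d .
\]
\end{lemma}
\begin{proof}
Set $\rho:=\eta\sigma^2/2000$ and $r:=\rho\sqrt\eta/16$, and let $0<s<r/4$. Choose a smooth, even, $2\pi$-periodic function $f$, non-decreasing on $[0,\pi]$, with $0\leq f(\varphi)\leq|\varphi|+s$, $|f'|\leq1$, and
\begin{equation}\label{eq:f}
 f(\varphi)=\frac{\cos(\rho-|\varphi|)-\cos\rho}{\rho}\qquad\text{for }s\leq|\varphi|\leq\rho/2 .
\end{equation}
Such an $f$ is obtained by multiplying the derivative of the right-hand side by a cutoff. Note that $f(\rho/2)\geq\rho/4$. We apply $f$ to unitaries through their eigenphases. For $\theta\in\R^{d^2}$ put
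\[
 G_j(\theta):=\prod_{l=1}^j\exp\Big(i\sum_x\theta_{l,x}p_{l,x}\Big),\qquad
 \Phi(\theta):=\tr f\big(G_d(\theta)W^*\big)+\frac1d\sum_{j=1}^d\|G_j(\theta)-\1\|_2^2 ,
\]
with products ordered from left to right. The function $\Phi$ is smooth and periodic. Fix a minimizer $\theta$ and write $G_j:=G_j(\theta)$ and $M:=G_dW^*$. Then
\begin{equation}\label{eq:Phi}
 \Phi(\theta)\leq\Phi(0)\leq\tfrac\pi2\|W-\1\|_1+sd\leq2rd .
\end{equation}

\emph{The Jacobian at the minimizer.} For $\alpha=(j,x)$ let $P_\alpha:=G_jp_\alpha G_j^*$, and let $Ja:=\sum_\alpha a_\alpha P_\alpha$. Unit vectors satisfy $\|vv^*-ww^*\|_2^2\leq2\|v-w\|^2$, so \eqref{eq:Phi} gives
\[
 \|J-J_0\|_2^2\leq2\sum_j\|G_j-\1\|_2^2\leq4rd^2 .
\]
Thus $N_{\sigma/2}(J-J_0)\leq\eta d^2$, and $\|Ja\|_2\geq\frac\sigma2\|a\|$ on a subspace of codimension at most $2\eta d^2$.

\emph{The Hessian.} Order the indices $\alpha$ lexicographically. Then $G_j(\theta+ta)=\big(\prod_\alpha e^{ita_\alpha P_\alpha}\big)G_j$, where $\alpha$ runs over the first $jd$ indices. The product over all indices equals
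\[
 e^{it^2K}e^{itJa}+O(t^3),\qquad K:=\frac i2\sum_{\alpha<\beta}a_\alpha a_\beta[P_\alpha,P_\beta].
\]
Introduce the contractions $X:=f'(M)$ and $Y_{(j,x)}:=\frac1d\sum_{l\geq j}G_l$. Using $\frac{d}{dt}\tr f(e^{itK}M)|_{t=0}=\tr XK$ and $\|G-\1\|_2^2=2d-2\re\tr G$, we obtain at $t=0$
\begin{equation}\label{eq:hessian}
 \frac{d^2}{dt^2}\Phi(\theta+ta)=\frac{d^2}{dt^2}\tr f(e^{itJa}M)+2\sum_\alpha a_\alpha^2\re\tr(P_\alpha Y_\alpha)+\sum_{\alpha<\beta}a_\alpha a_\beta A_{\alpha\beta},
\end{equation}
where $A_{\alpha\beta}:=\re\langle P_\alpha,P_\beta(4Y_\beta+2iX)\rangle$. The matrix $A$ consists of the inner products between $d^2$ unit vectors and $d^2$ vectors of norm at most $6$, so $\|A\|_1\leq6d^2$. By Lemma~\ref{lem:triangular}, $N_{240/\eta}(A^+)\leq\eta d^2$. Altogether there is a subspace $\mathcal A\subseteq\R^{d^2}$ of codimension at most $3\eta d^2$ on which $\|Ja\|_2\geq\frac\sigma2\|a\|$ and on which the two sums in \eqref{eq:hessian} contribute at most $242\|a\|^2/\eta$.

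\emph{Counting eigenphases.} Let $\mathcal E$ be the spectral subspace of $M$ for the open arc $(s,\rho/2)$. Suppose that $(\dim\mathcal E)^2>3\eta d^2$. Then there is a unit vector $a\in\mathcal A$ for which $H:=Ja$ is supported on $\mathcal E$. The unitary $e^{itH}M$ agrees with $M$ on $\mathcal E^\perp$, and for small $t$ its eigenphases on $\mathcal E$ stay in the arc. By \eqref{eq:f}, the first term in \eqref{eq:hessian} equals
\[
 -\frac1\rho\re\tr\big(e^{-i\rho}H^2M\big)\leq-\frac{\|H\|_2^2}{2\rho}\leq-\frac{\sigma^2}{8\rho}=-\frac{250}{\eta}.
\]
So \eqref{eq:hessian} is negative, which contradicts minimality. Hence $\dim\mathcal E\leq\sqrt{3\eta}\,d$, and the same argument applies to the arc $(-\rho/2,-s)$. By \eqref{eq:Phi}, at most $8rd/\rho=\sqrt\eta\,d/2$ eigenphases have modulus $\geq\rho/2$. Thus all but $4\sqrt\eta\,d$ eigenphases of $M$ lie in $[-s,s]$. Any limit point $G$ of $G_d$ as $s\to0$ has the claimed property.
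\end{proof}

We next construct bases to which the lemma applies. Put $U_j:=U$ for odd $j$ and $U_j:=U^*$ for even $j$. A \emph{chain} is a sequence with
\[
 B_1=\1,\qquad B_{j+1}=B_jD_jU_j,\qquad D_j\in\cT .
\]
Since $B_j^*B_{j+1}=D_jU_j$, every chain satisfies $\cT_{B_1}\cdots\cT_{B_d}B_d=\cT U\cT U^*\cT\cdots\cT$. With $V_0:=B_d$ for odd $d$ and $V_0:=B_dU^*$ for even $d$, this gives
\begin{equation}\label{eq:chain}
 \cT_{B_1}\cdots\cT_{B_d}V_0\subseteq\cW_d .
\end{equation}
Random phases put the next few members of a chain in general position relative to any given subspace. The computation is akin to the one for two-designs in \cite{NHMW17}.

\begin{lemma}\label{lem:window}
Fix $w\in\N$. Let $U$ be spread and let $\Pi$ be an orthogonal projection on $\Herm(d)$ of rank $\lambda d^2$. Every chain can be extended by $w+1$ members so that the Jacobian $J$ of the last $w$ of them satisfies
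\[
 \|J^*\Pi J-\lambda\1\|_2^2=O(d^{2/3}),
\]
where the implied constant depends only on $w$.
\end{lemma}
\begin{proof}
Extend $\Pi$ complex-linearly to all matrices, and write $\Pi_{xy,zt}:=\langle e_xe_y^*,\Pi e_ze_t^*\rangle$ in the basis given by the current last member of the chain. The squared moduli of these numbers sum to at most $d^2$. Let $\pi$ be the matrix with entries $\Pi_{xy,xy}\in[0,1]$ for $x\neq y$ and with zero diagonal.

Put $\mu:=(\log d)^4/d$, and let $a,b,c,g$ be unit vectors whose entries have squared modulus at most $\mu$. Let $D$ be uniform in $\cT$. If we discard the diagonals of $ab^*$ and $cg^*$, then $\langle Dab^*D^*,\Pi(Dcg^*D^*)\rangle$ becomes
\[
 Z=\sum_{x\neq y,\ z\neq t}\Pi_{xy,zt}\,\bar a_xb_yc_z\bar g_t\,\bar D_xD_yD_z\bar D_t=Z_0+Z_1+Z_1'+Z_2 .
\]
Here $Z_0$ collects the terms with $x=z$ and $y=t$, $Z_1$ those with only $x=z$, $Z_1'$ those with only $y=t$, and $Z_2$ the rest. The term $Z_0$ does not depend on $D$. In $Z_2$ each character of $\cT$ occurs at most four times. By orthogonality of characters,
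\begin{equation}\label{eq:variance}
 \E|Z_2|^2\leq4\mu^4d^2,\qquad\E|Z_1|^2\leq\mu^2\sum_{y\neq t}\Big|\sum_{x\neq y,t}\Pi_{xy,xt}\bar a_xc_x\Big|^2 ,
\end{equation}
and $Z_1'$ obeys the symmetric bound.

\emph{The first new member.} By symmetry assume that $U$, rather than $U^*$, comes next. Take $a=c$ and $b=g$ to be the $k$-th and $l$-th column of $U$. The full inner product is then the number $\Pi_{kl,kl}$ in the new basis, and it differs from $Z$ by at most $2\sqrt\mu$. By Cauchy--Schwarz, $\E|Z_1|^2,\E|Z_1'|^2\leq\mu^3d^2$. Summed over $k,l$, these errors have expected square $O(d\log^{12}d)$. Moreover, $Z_0=(\Gamma^T\pi\Gamma)_{kl}$ and
\[
 \|\Gamma^T\pi\Gamma-\lambda\Xi\|_2\leq2\|\pi\|_2\,\|\Gamma-\Xi/d\|+1=O(d^{4/5}).
\]
Hence we can append one member so that, in the new basis, $\pi^\circ:=\pi-\lambda\Xi$ satisfies $\|\pi^\circ\|_2^2=O(d^{8/5})$. We work in this basis from now on.

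\emph{The remaining members.} These have the form $DC_1,\ldots,DC_w$, where $C_1=U^{\pm1}$ and $C_{j+1}=C_jD_j'U^{\pm1}$ with $D_j'\in\cT$. For any unitary $M$ and uniform $D'\in\cT$, Hoeffding's inequality shows that a given entry of $MD'U^{\pm1}$ has squared modulus above $\mu$ with probability at most $4e^{-(\log d)^2/4}$. For large $d$ we can therefore fix the $D_j'$ so that all entries of all $C_j$ and of all $C_j^*C_l$, $j<l$, have squared modulus at most $\mu$. Let $v_\alpha$ be the $wd$ columns of $C_1,\ldots,C_w$, and keep $D$ random.

We have $\|J\|\leq\sqrt w$, and discarding the diagonals of the $v_\alpha v_\alpha^*$ changes $J$ by at most $\sqrt{wd\mu}$ in $\|\cdot\|_2$. So it changes $J^*\Pi J$ by at most $2w\sqrt{d\mu}$. The entry $(\alpha,\beta)$ then becomes $Z$ with $a=b=v_\alpha$ and $c=g=v_\beta$. Define $h=h^{\alpha\beta}\in\C^d$ by $h_x:=\bar v_{\alpha}(x)v_{\beta}(x)$. Then
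\[
 \|h\|^2\leq\mu\qquad\text{and}\qquad\sum_{\alpha,\beta}hh^*=w^2\1 .
\]
Together with \eqref{eq:variance}, this bounds the sums over $\alpha,\beta$ of $\E|Z_1|^2$ and $\E|Z_1'|^2$ by $w^2\mu^2d^2$, and that of $\E|Z_2|^2$ by $4w^2\mu^4d^4$. Finally, $Z_0=\lambda|\langle v_\alpha,v_\beta\rangle|^2+h^T\pi^\circ\bar h$, where
\[
 \sum_{\alpha\neq\beta}|\langle v_\alpha,v_\beta\rangle|^4\leq w^2d\mu,\qquad
 \sum_{\alpha,\beta}|h^T\pi^\circ\bar h|^2\leq w^2\mu\|\pi^\circ\|_2^2=O(d^{3/5}\log^4d).
\]
All errors are $O(d^{2/3})$ in expectation, so a suitable $D$ exists.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $\eta\in(0,1)$ there is a $\sigma\in(0,1)$ such that, for all large $d$, every spread $U\in U(d)$ admits a chain $B_1,\ldots,B_d$ whose Jacobian has at most $\eta d^2$ singular values $\leq\sigma$.
\end{lemma}
\begin{proof}
Choose $w$ with $w/(w+1)>1-\eta$, and then $\sigma$ so small that
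\begin{equation}\label{eq:sigma}
 \frac{w}{w+1}\log\frac{\eta}{4\sigma^2}>(1-\eta)\log\frac1{\sigma^2}+2 .
\end{equation}
To a chain associate the operator $S:=\sum_\alpha\langle p_\alpha,\cdot\rangle p_\alpha$ on $\Herm(d)$ and the number $\Psi:=\log\det(\1+S/\sigma^2)$. Both increase when the chain is extended. Starting from $B_1$, apply Lemma~\ref{lem:window} a total of $\lfloor(d-1)/(w+1)\rfloor$ times, each time with the spectral projection $\Pi$ of the current $S$ for $[0,\sigma^2]$. Complete the chain arbitrarily to length $d$.

Suppose that the final $S$ has more than $\eta d^2$ eigenvalues in $[0,\sigma^2]$. Then $\lambda>\eta$ in every step, so all but $o(d)$ of the $wd$ eigenvalues of $J^*\Pi J$ exceed $\eta/2$. Each step thus increases $\Psi$ by at least
\[
 \log\det\big(\1+J^*(\sigma^2+S)^{-1}J\big)\geq\log\det\Big(\1+\frac{J^*\Pi J}{2\sigma^2}\Big)\geq(w-o(1))\,d\log\frac{\eta}{4\sigma^2}.
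\]
On the other hand, the final $S$ has trace $d^2$, so
\[
 \Psi\leq(1-\eta)d^2\log\sigma^{-2}+\tr\log(2+S)\leq(1-\eta)d^2\log\sigma^{-2}+2d^2 .
\]
For large $d$ this contradicts \eqref{eq:sigma}.
\end{proof}

\begin{theorem}\label{thm:reduction}
For every $\varepsilon>0$ there are $r>0$ and $d_0$ such that every spread $U\in U(d)$ with $d\geq d_0$ satisfies
\[
 L(U)\leq d+\varepsilon\,\Theta(U)^{2/3}d+L^{(r)}(U).
\]
\end{theorem}
\begin{proof}
Choose $\eta\in(0,1)$ with $70(4\sqrt\eta)^{1/6}\leq\varepsilon/2$. Take $\sigma$ and a chain from Lemma~\ref{lem:rank}, $V_0$ from \eqref{eq:chain}, and $r$ from Lemma~\ref{lem:local}. Given $W\in U(d)$, pick a word $V$ of length $L^{(r)}(U)$ with $\|WV_0^*-V\|_2\leq r\sqrt d$. Lemma~\ref{lem:local}, applied to $V^*WV_0^*$, gives
\[
 W=V\cdot R\cdot GV_0,\qquad GV_0\in\cW_d,\quad\rank(R-\1)\leq4\sqrt\eta\,d .
\]
Now apply Lemma~\ref{lem:lowrank} to the unitary $R$.
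\end{proof}

\section{Approximate representations of sublinear length}\label{sec:approx}

In this section $U$ stands for a sequence of random or deterministic unitaries with $d\to\infty$. All other parameters are fixed before this limit is taken.

We say that $U$ has \emph{cheap frames} if for every $\gamma\in(0,1)$ there is an integer $k\geq1/\gamma$ such that
\begin{equation}\label{eq:frames}
 \limsup_{d\to\infty}\ \E\min_{V\in\cW_{\lfloor\gamma k\rfloor}}\big\|Y/\sqrt d-VX_0\big\|_2^2\leq14\gamma k .
\end{equation}
Here $Y$ is a $d\times k$ Gaussian matrix independent of $U$, and $X_0$ consists either of $k$ distinct columns of $\1$ or of $k$ distinct columns of $U$. The polar part $\hat Y:=Y(Y^*Y)^{-1/2}$ is a Haar-random isometry with $\E\|Y/\sqrt d-\hat Y\|_2^2\to0$. So \eqref{eq:frames} says that $k$ typical orthonormal vectors can be prepared approximately with far fewer than $k$ letters.

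\begin{lemma}\label{lem:assemble}
If $U$ has cheap frames, then $L^{(r)}(U)/d\to0$ in probability for every $r>0$.
\end{lemma}
\begin{proof}
Let $\gamma$ be so small that $t:=\gamma^{1/8}\leq1/4$. Write a Haar-random target, independent of $U$, as $W=\1+\Omega C\Omega^*$, where $\Omega$ is Haar-random and $\1+C\in\cT$. Split the columns of $\Omega$ into groups of $k$ and replace each group by its best approximation $VX_0$ as in \eqref{eq:frames}. Replace each of the fewer than $k$ remaining columns by $e_1$. This gives a matrix $\Omega'=\Omega+E$ with unit columns $y_1,\ldots,y_d$ and $\E\|E\|_2^2\leq16\gamma d$ for large $d$. Consider the unitary
\[
 W':=\prod_{j=1}^d\big(\1+C_{jj}y_jy_j^*\big)=\1+\Omega'C(\1-KC)^{-1}\Omega'^*,\qquad K:=(\Omega'^*\Omega')^+ .
\]
The second expression, known as the WY representation \cite{SVL89}, follows by expanding the product. The factors belonging to one group multiply to a single letter conjugated by $V$. Hence $W'$ has length at most $(2\gamma k+1)d/k+1\leq4\gamma d$.

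Assume that $\|E\|_2^2\leq t^4d$. Then $N_t(E)\leq t^2d$. Also
\[
 \|\Omega'^*\Omega'-\1\|_1=\|\Omega'^*E+E^*\Omega\|_1\leq2t^2d ,
\]
so $N_t(K)\leq80td$ by Lemma~\ref{lem:triangular}. Removing the singular values above $t$ from $E$ and $K$ changes the second expression for $W'$ by a matrix of rank at most $82td$. As $\|C\|\leq2$, the result is within $O(t)$ of $W$ in operator norm. Since $\|W-W'\|\leq2$, it follows that $\|W-W'\|_2^2\leq c_0td$ for a universal $c_0$.

By Markov's inequality, with probability at least $1-48\sqrt\gamma$ over $U$, the targets within distance $\sqrt{c_0td}$ of a word of length at most $4\gamma d$ have Haar measure at least $2/3$. Every unitary is a product of two elements of such a set. So $L^{(r)}(U)\leq8\gamma d$ on this event, provided that $2\sqrt{c_0t}\leq r$. Finally let $\gamma\to0$.
\end{proof}

To verify \eqref{eq:frames} we use random words as a covering code. The next lemma is a second-moment form of Wyner's soft covering argument \cite{Wyn75}.

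\begin{lemma}\label{lem:cover}
For every $\gamma\in(0,1)$ there are $\ell\in\N$ and $\rho\in(0,1)$ with the following property. Let $b,k\in\N$ with $k\geq1/\gamma$. Let $(A,B)$ be a random pair in $U(b)$, let $(A',B')$ be an independent copy, and put $G:=A^*A'$ and $H:=B'B^*$. Suppose that with probability at least $1-\gamma^{2kb}$ there are contractions $G_0,H_0$ with
\begin{equation}\label{eq:separated}
 \|G_0\|_2,\|H_0\|_2\leq\rho\sqrt b,\qquad\big|\tau\big([(G-G_0)(H-H_0)]^l\big)\big|\leq\rho\quad(1\leq l\leq\ell).
\end{equation}
Let $X$ be a $b\times k$ Gaussian matrix independent of $(A,B)$. Then, on an extended probability space, there is a Gaussian matrix $Y$ independent of $X$ such that
\[
 \E\|Y-ABX\|_2^2\leq14\gamma kb .
\]
\end{lemma}
\begin{proof}
Put $s:=1-\gamma$, choose $\ell$ with $\sum_{l>\ell}s^l/l\leq\gamma$, and set $\rho:=\gamma/(\ell+\ell^24^\ell)$. Let $V:=AB$, $V':=A'B'$ and $Z:=V^*V'$. If \eqref{eq:separated} holds, replacing one factor at a time shows that $|\tau(Z^l)|=|\tau((GH)^l)|\leq\rho+l4^l\rho\leq\gamma/\ell$ for $l\leq\ell$. In that case
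\[
 |\det(\1-sZ)|^{-2k}=\exp\Big(2kb\re\sum_{l\geq1}\frac{s^l}{l}\tau(Z^l)\Big)\leq e^{4\gamma kb}.
\]
The left-hand side never exceeds $\gamma^{-2kb}$. Hence
\begin{equation}\label{eq:det}
 \E|\det(\1-sZ)|^{-2k}\leq1+e^{4\gamma kb}\leq e^{5\gamma kb}.
\end{equation}

Let $\nu$ be the law of $X$, and let $\tilde X$ be a further independent Gaussian matrix. For $0<u<1$, the density of $ux+\sqrt{1-u^2}\tilde X$ with respect to $\nu$ is the Mehler kernel
\[
 K_u(x,y)=(1-u^2)^{-kb}\exp\Big(\|y\|_2^2-\frac{\|y-ux\|_2^2}{1-u^2}\Big).
\]
It is symmetric and satisfies $\int K_u(x,y)K_u(x',y)\,d\nu(y)=K_{u^2}(x,x')$. Given $X$, the matrix $\tilde Y:=\sqrt s\,VX+\sqrt{1-s}\,\tilde X$ has density $f_X=\E_VK_{\sqrt s}(VX,\cdot)$. Therefore
\[
 \E\int f_X^2\,d\nu=\E K_s(X,ZX)=\E|\det(\1-sZ)|^{-2k}.
\]
For the last step diagonalize $Z$: for each column of $X$, an eigenvalue $z$ contributes a Gaussian integral with value $|z-s|^{-2}=|1-sz|^{-2}$. By Jensen's inequality and \eqref{eq:det},
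\[
 \E\int f_X\log f_X\,d\nu\leq\log\E\int f_X^2\,d\nu\leq5\gamma kb .
\]
Talagrand's inequality \cite{Tal96} states, in our normalization, that $f\nu$ and $\nu$ can be coupled with mean squared distance at most $\int f\log f\,d\nu$. We apply it conditionally on $X$, choosing the couplings measurably. This gives a $Y$ whose conditional law given $X$ is $\nu$, with $\E\|Y-\tilde Y\|_2^2\leq5\gamma kb$. Since $\E\|\tilde Y-VX\|_2^2=2(1-\sqrt s)kb\leq2\gamma kb$, the claim follows.
\end{proof}

We will apply this to words with $O(m)$ letters, where $k/m$ is large. The hypothesis then requires a failure probability $e^{-\kappa mb}$ with a large $\kappa$. This comes from the following estimate.

\begin{lemma}\label{lem:smallball}
For $\rho,\kappa>0$ there is a $t>0$ with the following property. Let $b$ be even, let $v\in\C^b$ satisfy $\max_x|v_x|\leq1$ and $\|v\|\geq\rho\sqrt b$, and let $z_1,\ldots,z_b$ be independent uniform phases. Then for every partition of the indices into pairs,
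\[
 \PP\Big(\sum_{\text{pairs }\{x,y\}}|z_xv_x-z_yv_y|^2\leq tb\Big)\leq e^{-\kappa b}.
\]
\end{lemma}
\begin{proof}
At least $\rho^2b/4$ pairs contain an entry of modulus $\geq\rho/\sqrt2$. For such a pair, $|z_xv_x-z_yv_y|\geq\rho|\sin\varphi|/\sqrt2$ with a uniform angle $\varphi$. Thus $\E\exp(-|z_xv_x-z_yv_y|^2/t)\leq C\sqrt t/\rho$ for a universal $C$. For small $t$, Markov's inequality bounds the probability by $e^b(C\sqrt t/\rho)^{\rho^2b/4}$.
\end{proof}

\begin{proposition}\label{prop:haar}
Haar-random unitaries have cheap frames.
\end{proposition}
\begin{proof}
Fix $\gamma$, and take $\ell,\rho$ from Lemma~\ref{lem:cover}. Let $m$ be a large even integer, chosen below in terms of $\gamma$, and put $k:=\lceil2m/\gamma\rceil$.

\emph{Uniform freeness.} Call a non-empty product \emph{reduced} if its factors are alternately of the forms $D$ and $UDU^*$, with varying traceless diagonal matrices $D$ of norm at most $2$. We claim that
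\begin{equation}\label{eq:free}
 \sup\big\{|\tau(w)|\ \big|\ w\text{ reduced with at most }4\ell m\text{ factors}\big\}\longrightarrow0
\end{equation}
in probability. For deterministic diagonal matrices, $\E\tau(w)\to0$ by Voiculescu's asymptotic freeness theorem \cite{Voi91}. The convergence is uniform, since any sequence of choices has a subsequence whose joint distribution converges. As a function of $U$, $\tau(w)$ has Lipschitz constant $O(d^{-1/2})$. By \eqref{eq:concentration}, a deviation of fixed size from the mean has probability $e^{-\Omega(d^2)}$. The tuples of diagonal matrices have operator-norm nets of any fixed mesh with $e^{O(d)}$ points. A union bound proves \eqref{eq:free}.

\emph{The code.} Consider the random traceless diagonal unitary with entries $z_1,-z_1,z_2,-z_2,\ldots$, where the $z_x$ are independent uniform phases. For odd $d$, its last three entries are the cube roots of unity. Let $w_1,\ldots,w_{2m}$ be independent copies of it, conjugated by $U$ when the index is odd. Set
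\[
 A:=w_1\cdots w_m,\qquad B:=w_{m+1}\cdots w_{2m}.
\]
Primes denote copies with independent phases and the same $U$. Write $c_j:=\tau(w_j^*w_j')$. Centering successively from the middle gives
\[
 G=c_1\cdots c_m\1+\sum_{j=1}^mc_1\cdots c_{j-1}\;w_m^*\cdots w_{j+1}^*\,(w_j^*w_j'-c_j\1)\,w_{j+1}'\cdots w_m' .
\]
With $G_0:=c_1\cdots c_m\1$, the matrix $G-G_0$ is thus a combination of reduced products that begin and end with a diagonal factor. Likewise, with $H_0:=c_{m+1}\cdots c_{2m}\1$, the matrix $H-H_0$ is a combination of reduced products that begin and end with a factor $UDU^*$. So $[(G-G_0)(H-H_0)]^l$ is a sum of $m^{2l}$ reduced products with coefficients of modulus at most one. By \eqref{eq:free}, all $U$ outside a set of probability $o(1)$ satisfy the trace condition in \eqref{eq:separated} for every choice of the phases.

If $|c_1\cdots c_m|>\rho$, then at least $m/2$ indices $j\leq m$ satisfy $1-|c_j|^2\leq4\log(1/\rho)/m$. The eigenvalues $\Delta_x$ of $w_j^*w_j'$ include an even number, at least $d/3$, of independent uniform phases. Pairing these up,
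\[
 \sum_{\text{pairs}}|\Delta_x-\Delta_y|^2\leq2\sum_x|\Delta_x-c_j|^2=2d(1-|c_j|^2).
\]
By Lemma~\ref{lem:smallball} and independence, for every $\kappa$ and all sufficiently large $m$, the norm conditions in \eqref{eq:separated} fail with probability at most $2^{m+1}e^{-\kappa md/2}$. Since $k/m\leq3/\gamma$, we can fix $\kappa$ and then $m$ so that this is at most $\gamma^{2kd}$.

Let $X$ be a $d\times k$ Gaussian matrix independent of $U$ and of the phases, and let $V:=AB$. Apply Lemma~\ref{lem:cover} conditionally on $U$. For exceptional $U$, let $Y$ be any independent Gaussian matrix. We obtain a Gaussian $Y$, independent of $(U,X)$, with
\begin{equation}\label{eq:haarcover}
 \E\|Y/\sqrt d-V\hat X\|_2^2\leq14\gamma k+o(1).
\end{equation}

\emph{Making $\hat X$ part of the basis.} Let $X_0$ consist of the first $k$ columns of $U$, and let $P$ project onto the span of the columns of $X_0$ and $\hat X$. Given $(U,X)$, choose $R$ uniformly, and independently of everything else, among the unitaries that fix $\ker P$ pointwise and satisfy $RX_0=\hat X$. The construction is covariant under $(U,X)\mapsto(gU,gX)$ for $g\in U(d)$. So $\tilde U:=RU$ has a left-invariant law and is Haar-random. It is independent of $Y$, and its first $k$ columns form $\hat X$.

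Let $\tilde V$ arise from $V$ by replacing $w_j$ with $Rw_jR^*$ for odd $j$. It is a word of length $2m\leq\gamma k$ in $\cT\cup\cT_{\tilde U}$. For every vector $y$,
\[
 \|(Rw_jR^*-w_j)y\|\leq2\|Py\|+2\|Pw_jy\| .
\]
The last letter $w_{2m}$ is not replaced, so telescoping gives
\[
 \|(\tilde V-V)\hat X\|_2\leq2\sum_{j=1}^{2m}\|Pw_j\cdots w_{2m}\hat X\|_2 .
\]
Each $w=w_j\cdots w_{2m}$ is reduced and independent of the Haar-random isometry $\hat X$. Hence the $k\times k$ matrices $X_0^*\hat X$, $X_0^*w\hat X$ and $\hat X^*w\hat X-\tau(w)\1$ tend to zero in probability, and so does $\tau(w)$ by \eqref{eq:free}. It follows that $\|Pw\hat X\|_2\to0$ in probability, and by boundedness in $L^2$. Thus \eqref{eq:haarcover} also holds with $\tilde V$ in place of $V$. This is \eqref{eq:frames} for $\tilde U$.
\end{proof}

Let $F_d$ be the Fourier transform on $\Z_d$, so that $F_2^{\otimes n}$ is the Walsh--Hadamard transform. For these matrices we build the code from butterfly networks, and a graph of large girth takes the place of freeness.

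Fix $p\in\N$ and put $b:=2^p$. Label the basis of $\C^b$ by $0,\ldots,b-1$, written with $p$ bits. Let $\xi_j$ be the permutation matrix that flips bit $j$, and let $h_j:=(\1+i\xi_j)/\sqrt2$. We label the basis of $\C^d$ by $0,\ldots,d-1$ and divide it into $\lfloor d/b\rfloor$ consecutive \emph{blocks} of length $b$ and a remainder. A direct sum over the blocks is understood to act as the identity on the remainder.

\begin{lemma}\label{lem:gate}
Let $U=F_d$ or $U=F_2^{\otimes n}$, and fix $j\leq p$. Then $\bigoplus h_j$ is within $o(\sqrt d)$ of $\cW_{11}$ in $\|\cdot\|_2$.
\end{lemma}
\begin{proof}
For the Walsh--Hadamard transform, $\bigoplus h_j\in\cT_U$. For $F_d$, write $\approx$ for equality up to $o(\sqrt d)$ in $\|\cdot\|_2$. Let $T\in\cT_U$ be the cyclic shift by $2^{j-1}$, and let $\sigma\in\cT$ have entry $1$ or $-1$ according to whether bit $j$ is $0$ or $1$. Apart from $O(1)$ columns,
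\[
 \sigma T=-T\sigma,\qquad{\textstyle\bigoplus}\,\xi_j=\tfrac12(T+T^*)+\tfrac12(T-T^*)\sigma .
\]
The eigenvalues of $T$ equidistribute on the circle. Approximation by trigonometric polynomials therefore gives $\sigma f(T)\approx f(-T)\sigma$ for bounded, piecewise continuous $f$. Write $z=s(z)e^{i\psi(z)}$ on the circle, with $s(z)=\pm1$ and $\psi(z)\in[-\pi/2,\pi/2)$. Then $s$ is odd and $\psi$ is even under $z\mapsto-z$. Abbreviating $s=s(T)$ and $\psi=\psi(T)$, we have
\[
 \sigma s\approx-s\sigma,\qquad\sigma\psi\approx\psi\sigma,\qquad{\textstyle\bigoplus}\,\xi_j\approx s\big(\cos\psi+i(\sin\psi)\sigma\big).
\]
The word $g:=e^{i\pi s/4}e^{i\pi\sigma/4}$ satisfies $gsg^*\approx\sigma$ and $g\psi g^*\approx\psi$. Hence
\[
 K:=ge^{i\psi s/2}g^*\approx\cos(\psi/2)+i\sin(\psi/2)\sigma ,
\]
and $K^*sK\approx sK^2\approx\bigoplus\xi_j$. The required word is $K^*e^{i\pi s/4}K$.
\end{proof}

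\begin{proposition}\label{prop:fourier}
The sequences $F_d$ and $F_2^{\otimes n}$ have cheap frames.
\end{proposition}
\begin{proof}
Fix $\gamma$, and take $\ell,\rho$ from Lemma~\ref{lem:cover}. For a large $m\geq4$, chosen below, set
\[
 q:=2^m,\qquad p:=(2\ell+2)m,\qquad b:=2^p,\qquad k:=\lceil(121p+1)/\gamma\rceil .
\]

\emph{The code on one block.} By a theorem of Erd\H{o}s and Sachs \cite{ES63}, for $g\geq3$ and every even $N\geq4q^{g-1}$ there is a $q$-regular graph on $N$ vertices with girth at least $g$. Take $g=2\ell+1$ and $N=q^{2\ell+1}$, and pass to the bipartite double cover. It has $b$ edges and girth greater than $2\ell$. Call a subset of $\{0,1\}^p$ a \emph{cube} if it is obtained by fixing bits $m+1,\ldots,p$. Label the edges by $\{0,1\}^p$ so that the stars at the left vertices are the cubes. Let $P$ be a permutation matrix that maps the cubes to the stars at the right vertices.

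Let $Q:=D_1h_1\cdots D_mh_m$ with independent uniform diagonal unitaries $D_j$, and let $\tilde Q$ be an independent copy. Set $A:=Q^*$ and $B:=P\tilde Q$, so that
\[
 G=QQ'^*,\qquad H=P\tilde Q'\tilde Q^*P^* .
\]
Let $G_0,H_0$ be the diagonal parts of $G,H$. Then $G-G_0$ only connects distinct edges with the same left vertex, and $H-H_0$ only connects distinct edges with the same right vertex. A non-zero term in $\tr[(G-G_0)(H-H_0)]^l$ would give a closed non-backtracking walk of length $2l$. So the traces in \eqref{eq:separated} vanish.

Let $v_j\in\C^b$ be the diagonal of $(D_jh_j\cdots D_mh_m)(D_j'h_j\cdots D_m'h_m)^*$, and let $v_{m+1}$ be the all-ones vector. The matrix that defines $v_{j+1}$ preserves bit $j$. Consequently
\[
 v_j=\Delta_j\,\frac{\1+\xi_j}{2}\,v_{j+1},\qquad
 \|v_{j+1}\|^2-\|v_j\|^2=\frac12\sum_{\{x,y\}}|v_{j+1}(x)-v_{j+1}(y)|^2 ,
\]
where the $\Delta_j:=D_jD_j'^*$ are independent and uniform, and the sum runs over the pairs that differ exactly in bit $j$. Let $E_j$ be the event that $\|v_{j+1}\|\geq\rho\sqrt b$ and that this sum is at most $8b/m$. The decrements add up to at most $b$. So if $\|G_0\|_2=\|v_1\|>\rho\sqrt b$, then at least $m/2$ of the events $E_1,\ldots,E_{m-1}$ occur.

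The event $E_j$ is determined by $\Delta_{j+1},\ldots,\Delta_m$. By Lemma~\ref{lem:smallball}, its probability given $\Delta_{j+2},\ldots,\Delta_m$ is at most $e^{-\kappa b}$ once $m$ is large in terms of $\rho$ and $\kappa$. The same argument applies to $H_0$. Hence \eqref{eq:separated} fails with probability at most $2^{m+1}e^{-\kappa mb/2}$. As $k/m$ is bounded in terms of $\gamma$, we can fix $\kappa$ and then $m$ so that this is at most $\gamma^{2kb}$. Thus Lemma~\ref{lem:cover} applies to $V:=AB$.

\emph{Its cost.} By Bene\v{s}' theorem \cite{Ben64}, every permutation of $\{0,1\}^p$ is a product of $2p-1$ permutations, each of which flips one specified bit on a set invariant under that flip. Since $\xi_j$ is diagonalized by $Dh_j$ for a diagonal $D$ that depends only on bit $j$, each such permutation has the form $Dh_jD'h_j^*D^*$ with diagonal $D,D'$. So $V$ is a product of at most $4m+5(2p-1)\leq11p$ diagonal unitaries and matrices $h_j^{\pm1}$, in a fixed pattern. Take an independent copy $V_\nu$ of $V$ for each block $\nu$. By Lemma~\ref{lem:gate} there is a word $\tilde V\in\cW_{121p}$, determined by these copies, with $\|\tilde V-\bigoplus V_\nu\|_2=o(\sqrt d)$ uniformly.

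\emph{The input frame.} Let $X_0:=(e_0,e_b,\ldots,e_{(k-1)b})$. Let $C$ be uniform in $\cT_U$ and independent of the $V_\nu$, and put $S:=\sqrt d\,CX_0$. Then
\[
 S_{x,l}=d^{-1/2}\sum_\chi z_\chi\,\chi(x-lb),\qquad0\leq l<k ,
\]
where $\chi$ runs over the characters of $\Z_d$ or $\Z_2^n$, the $z_\chi$ are independent uniform phases, and the difference is taken in that group. In particular, $\E SS^*=k\1$. The $b\times k$ blocks $S_\nu$ of $S$ all have the same law. For large $d$, the $bk$ arguments $x-lb$ within a block are distinct, so the entries of $S_\nu$ have the same second moments as those of a Gaussian matrix. By the central limit theorem, $S_\nu$ converges to a Gaussian matrix in law, and hence in the quadratic Wasserstein distance. We can therefore choose Gaussian matrices $X_\nu$, with $(C,(X_\nu))$ independent of $(V_\nu)$, such that $\E\|S_\nu-X_\nu\|_2^2=o(1)$ uniformly in $\nu$.

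Apply Lemma~\ref{lem:cover} to each pair $(V_\nu,X_\nu)$, with independent auxiliary randomness. Given $C$ and all $X_\nu$, the resulting $Y_\nu$ are independent and Gaussian. Stacking them, and filling the remaining rows with independent Gaussians, we get a $d\times k$ Gaussian matrix $Y$ with
\[
 \E\big\|Y-\big({\textstyle\bigoplus}V_\nu\big)S\big\|_2^2\leq14\gamma kd+o(d).
\]
Since $S$ is independent of the $V_\nu$,
\[
 \E\big\|\big(\tilde V-{\textstyle\bigoplus}V_\nu\big)S\big\|_2^2=k\,\E\big\|\tilde V-{\textstyle\bigoplus}V_\nu\big\|_2^2=o(d).
\]
The word $\tilde VC$ has length at most $121p+1\leq\gamma k$, which proves \eqref{eq:frames}.
\end{proof}

Lemma~\ref{lem:assemble} and the two propositions together give:

\begin{theorem}\label{thm:approx}
Fix $r>0$. For Haar-random $U\in U(d)$, $L^{(r)}(U)/d\to0$ in probability. For $U=F_d$, and for $U=F_2^{\otimes n}$ with $d=2^n$, we have $L^{(r)}(U)=o(d)$.
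\end{theorem}

\section{The asymptotic switching number}\label{sec:main}

\begin{theorem}\label{thm:main}
For Haar-random $U\in U(d)$,
\[
 \lim_{d\to\infty}\frac{\E L(U)}{d}=1,\qquad\text{and}\qquad\frac{L(U)}d\longrightarrow1\quad\text{in probability}.
\]
Moreover, $L(F_d)=(1+o(1))\,d$ and $L(F_2^{\otimes n})=(1+o(1))\,2^n$.
\end{theorem}
\begin{proof}
All lower bounds follow from \eqref{eq:lower}. Fix $\varepsilon>0$ and take $r$ from Theorem~\ref{thm:reduction}. The two Fourier transforms are spread and have $\Theta=1$, so Theorems~\ref{thm:reduction} and~\ref{thm:approx} give $\limsup L(U)/d\leq1+\varepsilon$.

For Haar-random $U$, the same two theorems and Lemma~\ref{lem:spread} show that $L(U)/d\leq1+\varepsilon\Theta^{2/3}+\varepsilon$ outside an event $E$ of probability $o(1)$. On $E$ we use Lemma~\ref{lem:lowrank} with $\delta=1$, which gives $L(U)/d\leq71\Theta^{2/3}$. By H\"older's inequality,
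\[
 \frac{\E L(U)}{d}\leq1+\varepsilon+\big(\varepsilon+71\,\PP(E)^{1/3}\big)(\E\Theta)^{2/3}.
\]
Since $\E\Theta$ is bounded and $\varepsilon$ is arbitrary, $\E L(U)/d\to1$. As $L(U)/d\geq1$, convergence in probability follows.
\end{proof}

\emph{Remarks:} Two independent GUE Hamiltonians almost surely have rationally independent eigenvalues, and their relative eigenbasis is Haar-random. Their expected switching number is therefore $(1+o(1))d$.

For the optical problem, note that $F_d^*=F_dF_d^2$ and that $F_d^2$ is a permutation matrix, which normalizes $\cT$. After moving these permutations to one end and absorbing them into the target, Theorem~\ref{thm:main} writes every unitary as $D_1F_dD_2\cdots F_dD_n$ with $D_j\in\cT$ and $n=(1+o(1))d$.

\section{Remaining questions}\label{sec:open}

We have determined only the leading term, without an explicit rate. Whether a Haar-random $U$ satisfies $L(U)=d+O(1)$, or even $L(U)=d+1$, with high probability remains open. Theorem~\ref{thm:reduction} cannot decide this. The set $\cW_n$ has an $r\sqrt d$-net with $(O(n/r))^{nd}$ points, whereas for small $r$ the group requires $e^{\Omega(d^2)}$ points. So $L^{(r)}(U)=\Omega(d/\log d)$ for every $U$.

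For arbitrary complex Hadamard matrices, Theorem~\ref{thm:reduction} reduces $L(U)=(1+o(1))d$ to $L^{(r)}(U)=o(d)$, but we have proved the latter only for the two Fourier families. Finally, the bounds of \cite{GW26} also apply when $H_2$ has only a few non-zero eigenvalues. Our proof uses the whole torus $\cT_U$, and we do not determine the optimal constant in that setting.

\end{document}
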